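\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\w}{\omega}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Additivity of the Kodaira dimension for $p$-adic manifolds}
\author{Claude}
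\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Iitaka's subadditivity and Popa's superadditivity of the Kodaira dimension for fibrations $f:X\to Y$, where $Y$ is projective and $X$ is any smooth proper $p$-adic analytic space with $\kappa(X)\ge0$. No projectivity or K\"ahler-type condition is imposed on $X$. Subadditivity in this generality is false for compact complex manifolds. Without the assumption $\kappa(X)\geq 0$, it holds after a flat twist, which cannot be avoided.

As applications, we extend to all smooth proper $p$-adic analytic spaces the lower bound of Viehweg--Zuo and Park for the degree of the discriminant, and the theorem of Popa--Schnell on zeros of one-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the Kodaira dimension in families of non-algebraic spaces. We work over a finite extension $k$ of $\Q_p$, which we enlarge when convenient. A \emph{$p$-adic manifold} is a smooth, proper, geometrically connected rigid analytic space over $k$. Its Kodaira dimension $\kappa$ is the maximal dimension of its pluricanonical images. A \emph{fiber space} is a surjective morphism $f:X\to Y$ with connected fibers. We write $F$ for a very general fiber, $\Delta(f)\subset Y$ for the locus of singular fibers, and $\bar\kappa$ for the logarithmic Kodaira dimension.

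For projective varieties, Iitaka conjectured a lower bound for $\kappa(X)$ in terms of $F$ and $Y$, and Popa \cite{Po} conjectured an upper bound. The first instance of the upper bound is the theorem of Viehweg--Zuo \cite{VZ}: a variety with $\kappa\ge0$ has at least three singular fibers over $\P^1$. Popa--Schnell \cite{PS22} and Park \cite{Pa} treated higher dimensional bases and reduced the upper bound to the minimal model program. Both conjectures were settled recently.

\begin{thm}[\cite{OA1,OA2}; see also \cite{FX}]\label{thm:known}
For a fiber space $f:X\to Y$ of smooth complex projective varieties,
\[
\kappa(F)+\kappa(Y)\le\kappa(X)\le\kappa(F)+\bar\kappa(Y\setminus\Delta(f)).
\]
\end{thm}

The proofs depend on the polarization of the Hodge structures of the fibers, and over $\C$ some such hypothesis is necessary. The torus fibrations of Blanchard and Atiyah exist over every curve $Y$ and have $\w_X\cong f^*L$ with $\deg L\ll0$; see \cite[\S15]{Ue}.

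Non-algebraic $p$-adic manifolds are plentiful. They include tori, Hopf manifolds, and generic fibers of non-algebraizable liftings from characteristic $p$. Their cohomology need not be polarizable, and Hodge symmetry can fail even when the reduction is smooth and projective \cite{Pe21}. Nevertheless, both inequalities survive.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a fiber space from a $p$-adic manifold with $\kappa(X)\ge0$ to a smooth projective variety. Then
\[
\kappa(F)+\kappa(Y)\le\kappa(X)\le\kappa(F)+\bar\kappa(Y\setminus\Delta(f)).
\]
In particular, $\kappa(X)=\kappa(F)+\kappa(Y)$ if $f$ is smooth.
\end{thm}

Each inequality has a version without the hypothesis on $\kappa(X)$.

\begin{thm}[Subadditivity]\label{thm:sub}
Let $f:X\to Y$ be a fiber space from a $p$-adic manifold to a smooth projective variety. There are a morphism $a:X\to A$ to an abelian variety and $N\in\Pic^0(A_{\C_p})$ such that
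\[
\kappa(X,K_X+a^*N)\ge\kappa(F)+\kappa(Y).
\]
One can take $N=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $Y$ is of general type;
\item $H^0(X,\Omega^1_X)=0$;
\item $\kappa(X)\ge0$.
\end{enumerate}
\end{thm}

Example \ref{ex:tate} shows that the twist is needed already for a threefold over a Tate curve.

We call $f:(X,E)\to(Y,D)$ a \emph{log family} if $X$ is a $p$-adic manifold, $Y$ is smooth and projective, $f$ is surjective and smooth over $Y\setminus D$, and $D$ and $E=f^{-1}(D)$ are reduced simple normal crossing (snc) divisors. We write $\kappa_\sigma$ for Nakayama's numerical dimension.

\begin{thm}[Smooth descent]\label{thm:super}
Let $f:(X,E)\to(Y,D)$ be a log family.
\begin{enumerate}
\item If $\kappa(X)\ge0$, then $K_Y+(1-\delta)D$ is pseudo-effective for some $\delta>0$.
\item If $f$ has connected fibers, then $\kappa(X,K_X+E)\le\kappa(F)+\kappa_\sigma(Y,K_Y+D)$.
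\end{enumerate}
\end{thm}

\begin{cor}\label{cor:disc}
If $f:X\to\P^n$ is a surjective morphism from a $p$-adic manifold with $\kappa(X)\ge0$ and $n\geq1$, then $\Delta(f)$ contains a reduced hypersurface of degree at least $n+2$.
\end{cor}

For projective $X$, part (1) and the corollary are due to Park \cite{Pa}. Our last application concerns one-forms.

\begin{thm}\label{thm:forms}
Let $X$ be a $p$-adic manifold of dimension $n$.
\begin{enumerate}
\item If $\kappa(X)=0$, then $h^0(X,\Omega^1_X)\le n$.
\item If $X$ carries $r$ one-forms that are linearly independent at every point, then $\kappa(X)\le n-r$.
\end{enumerate}
\end{thm}

In the projective case these are theorems of Kawamata \cite{Ka} and Popa--Schnell \cite{PS14}. Pietig \cite{Pi} treats the K\"ahler case of the latter.

\begin{rmk}
We use two results from recent preprints. The first is the existence of good minimal models for projective log canonical pairs with pseudo-effective log canonical divisor \cite{OA3}, \cite[Theorem 1.1]{HJL}. It is used only for Theorem \ref{thm:sub} (iii) and to replace $\kappa_\sigma$ by $\bar\kappa$ in Theorem \ref{thm:main}. The second is the boundary estimate recalled as Lemma \ref{lem:boundary}. Theorem \ref{thm:super} and Corollary \ref{cor:disc} use neither.
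\end{rmk}

\subsubsection*{\textnormal{\textbf{What is new.}}}
We follow the plan of \cite{VZ,PS17,Pa} for the upper bound, and that of \cite{OA1}, as presented in \cite{FX}, for the lower bound. These arguments use a polarization and a lattice, and we have neither.

The substitute for the polarization is $p$-adic Hodge theory. It shows that the Higgs bundle of any log family is semistable. Through non-abelian Hodge theory, the moduli part of the canonical bundle formula then comes from a \emph{complex} variation of Hodge structure, although the fibers have no complex model.

That variation has no reason to be integral, so its period map cannot be used as in \cite{OA1,FX}. Theorem \ref{thm:adjoint} removes integrality from their adjoint bigness theorem, with numerical equivalence in place of linear equivalence. It uses the Shafarevich map instead of the period map.

\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}
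There are three technical components:
\begin{enumerate}
\item negativity for $p$-adic logarithmic Higgs bundles (Section \ref{sec:higgs});
\item a canonical bundle formula for $p$-adic manifolds (Section \ref{sec:cbf});
\item adjoint bigness for complex variations (Section \ref{sec:lines}).
\end{enumerate}
Section \ref{sec:descent} proves the upper bound using (1), and Section \ref{sec:proofs} proves the lower bound using (2) and (3). Section \ref{sec:forms} treats one-forms. Section \ref{sec:examples} contains the example.

\section{Logarithmic Higgs bundles of $p$-adic families}\label{sec:higgs}

\subsection{Conventions}
We freely use Kiehl's coherence and semicontinuity theorems, rigid GAGA, the rigid Hartogs theorem, generic smoothness for proper morphisms \cite{BH}, and resolution and principalization \cite{Te}. Thus direct images of coherent sheaves on a projective base are algebraic.

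A Zariski open set is \emph{large} if its complement has codimension at least two. On a smooth projective variety, an analytic map of reflexive algebraic sheaves over a large open set extends and is algebraic. A meromorphic map from a $p$-adic manifold to an abelian variety is a morphism, since it is resolved by blow-ups with smooth centers and contracts their fibers. Very general fibers can be found over finite extensions of $k$, because $k$ is uncountable.

We extend scalars to $\C_p$ without comment. We fix an abstract isomorphism $\C_p\cong\C$, and use it only for algebraic objects.

For a log family $f:(X,E)\to(Y,D)$, put
\[
\Omega^1_f=\Omega^1_X(\log E)/f^*\Omega^1_Y(\log D),\qquad \w_f=\w_X(E)\otimes f^*\w_Y(D)^{-1}.
\]
By generic smoothness for the strata of $E$, the map $f$ is log smooth over a large open subset of $Y$. There $\Omega^1_f$ is locally free with determinant $\w_f$.

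\subsection{The logarithmic Simpson functor}
A local system in this section is a lisse $\Z_p$-sheaf with $p$ inverted. We recall the results of Diao--Lan--Liu--Zhu, which build on \cite{Sc,LZ}. Tate twists are omitted.

\begin{thm}[{\cite[Theorems 3.2.4, 3.2.7, 3.2.12 and \S3.4]{DLLZ}}]\label{thm:DLLZ}
Let $S$ be a smooth rigid space over $k$ with an snc divisor $\Delta$. To a local system $\LL$ on $S\setminus\Delta$ there corresponds a vector bundle $\HH(\LL)$ on $S_{\C_p}$ of the same rank, with a nilpotent Higgs field $\theta:\HH(\LL)\to\HH(\LL)\otimes\Omega^1_S(\log\Delta)$, such that:
\begin{enumerate}
\item $\HH$ is exact and local on $S$. It sends geometrically constant local systems to trivial Higgs bundles.
\item For a morphism of pairs $\gamma$, there is a natural map of Higgs bundles $\gamma^*\HH(\LL)\to\HH(\gamma^{-1}\LL)$, which is an isomorphism off the boundary.
\item The geometric monodromy along $\Delta$ is quasi-unipotent. On local systems for which it is unipotent, $\HH$ is a tensor functor.
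\item If $S$ is proper, then $h^0(\ker\theta)$ is the dimension of the space of geometric monodromy invariants of $\LL$.
\item Let $h$ be a proper log smooth morphism from a smooth snc pair to $(S,\Delta)$, smooth over $S\setminus\Delta$, with boundary $h^{-1}(\Delta)$. Then $R^dh_*\Q_p$ is a de Rham local system on $S\setminus\Delta$, and
\[
\HH(R^dh_*\Q_p)\cong\bigoplus_jR^jh_*\Omega_h^{d-j}/\mathrm{torsion},
\]
with $\theta$ given by the Kodaira--Spencer maps.
\item If $\LL$ is de Rham with unipotent monodromy along $\Delta$, then $\HH(\LL)$ is the associated graded of a filtered bundle having a flat logarithmic connection with nilpotent residues.
\end{enumerate}
\end{thm}

\subsection{Negativity of Higgs subsheaves}
The next statement replaces the curvature computations of complex Hodge theory; compare \cite{Br}. Its key point, that a nonzero section killed by $\theta$ has no zeros, was observed by Petrov \cite[Lemma 7.1]{Pe23}.

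\begin{prop}\label{prop:neg}
Let $S$ be projective, and let $\mathcal N\subset\HH(\LL)$ be a nonzero $\theta$-invariant coherent subsheaf. Then $(\det\mathcal N)^{-1}$ is pseudo-effective.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\mathcal N$. The image of $\iota:\det\mathcal N\to\bigwedge^r\HH(\LL)$ is killed by $\theta$, since $\theta$ is nilpotent. By \cite{BDPP}, it suffices to show that $N=\gamma^*\det\mathcal N$ has degree at most zero whenever $\gamma:C\to S$ is a map from a smooth projective curve over $\bar k$ whose image meets the open set $\{\iota\ne0\}\setminus\Delta$.

After replacing $C$ by a cover, $\gamma^{-1}\LL$ has unipotent local monodromy. Put $\mathbb M=(\bigwedge^r\gamma^{-1}\LL)^{\otimes m}$. Parts (2) and (3) of Theorem \ref{thm:DLLZ} give an injection
\[
N^{m}\hookrightarrow\ker\theta\subset\HH(\mathbb M).
\]
Let $\mathbb M_0\subset\mathbb M$ be the maximal geometrically constant subsystem. By (1), $\HH(\mathbb M_0)$ is a trivial subbundle killed by $\theta$. By (4), its constant sections exhaust $H^0(\ker\theta)$. So a nonzero section of $\ker\theta$ vanishes nowhere. If $\deg N>0$, then $N^m$ has a nonzero section with a zero for $m\gg0$, a contradiction.
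\end{proof}

\section{Smooth descent of positivity}\label{sec:descent}

\subsection{Fiber products and Higgs sheaves}
We first extend Park's logarithmic fiber product trick \cite{Pa}. Let $f:(X,E)\to(Y,D)$ be a log family. Take the closure in $X^s$ of the $s$-fold fiber product over $Y\setminus D$, and a log resolution that changes nothing over $Y\setminus D$. The result $f^{(s)}:X^{(s)}\to Y$ is a disjoint union of log families.

\begin{lem}\label{lem:product}
For $m,s>0$ there is an injection $\big((f_*\w_f^m)^{\otimes s}\big)^{**}\hookrightarrow\big(f^{(s)}_*\w_{f^{(s)}}^m\big)^{**}$.
\end{lem}

\begin{proof}
Work over a large open set where $f$ and $f^{(s)}$ are log smooth. Pullback of logarithmic forms gives $\bigoplus_i\mathrm{pr}_i^*\Omega^1_f\to\Omega^1_{f^{(s)}}$, which is an isomorphism over $Y\setminus D$. Take the $m$-th power of its determinant and push forward. The resulting map is generically injective by the K\"unneth formula.
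\end{proof}

\begin{prop}\label{prop:VZ}
Let $f:(X,E)\to(Y,D)$ be a log family, and let $L$ be a line bundle with a nonzero map $L^m\to(f_*\w_f^m)^{**}$. Then there are a pseudo-effective line bundle $P$, integers $a>0$ and $j\ge0$, and a nonzero map
\[
L^{a}\otimes P\to\Omega^1_Y(\log D)^{\otimes aj}.
\]
\end{prop}

\begin{proof}
We use the construction of Viehweg--Zuo, in the form of \cite[\S3]{Pa}. Put $\mathcal B=\w_f\otimes f^*L^{-1}$. The hypothesis gives a meromorphic section of $\mathcal B^m$, regular over a large open subset of $Y$. Let $\psi:W\to X$ be a resolution of a component of the cover defined by its $m$-th root. We can arrange that $h=f\psi$ is a log family over $(Y,\Delta)$ for a divisor $\Delta\supset D$, after restricting to a large open set $Y^\circ$. Shrink $Y^\circ$ so that $f$ and $h$ are log smooth over it and the root gives $\psi^*\mathcal B^{-1}\to\O_W$. Let $\mu:Y'\to Y$ be a log resolution of $\Delta$ that is an isomorphism over $Y^\circ$. Put $d=\dim X-\dim Y$ and $\HH=\HH(R^dh_*\Q_p)$ on $Y'$.

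On $Y^\circ$, pullback of forms and Theorem \ref{thm:DLLZ} (5) give maps
\[
\rho_j:\mathcal F_j:=R^jf_*(\Omega_f^{d-j}\otimes\mathcal B^{-1})\to R^jh_*\Omega_h^{d-j}\to\HH .
\]
The Koszul filtration of $\Omega_X^\bullet(\log E)$ gives connecting maps $\mathcal F_j\to\mathcal F_{j+1}\otimes\Omega^1_Y(\log D)$. By functoriality, the $\rho_j$ carry these to $\theta$. Moreover $L\subset\mathcal F_0$, and $\rho_0$ is injective on $L$. Hence $\theta^j\rho_0$ defines a map
\[
L\to\HH\otimes\Omega^1_Y(\log D)^{\otimes j}
\]
on $Y^\circ$, with poles only along $D$.

Take the largest $j$ for which this map is nonzero. Let $\mathcal N\subset\HH$ be the saturated subsheaf on $Y'$ that is generically the image of $L\otimes T_Y(-\log D)^{\otimes j}$. Then $\theta(\mathcal N)=0$, and
\[
L\otimes\mathcal N^*\hookrightarrow\Omega^1_Y(\log D)^{\otimes j}\quad\text{on }Y^\circ.
\]
Take determinants, with $a=\operatorname{rank}\mathcal N$ and $P$ the divisorial pushforward of $(\det\mathcal N)^{-1}$. This $P$ is pseudo-effective by Proposition \ref{prop:neg}.
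\end{proof}

\subsection{The Campana--P\u aun criterion}

\begin{thm}[{\cite[Theorems 7.6 and 1.3]{CP}}]\label{thm:CP}
Let $(Y,D)$ be a projective log smooth pair.
\begin{enumerate}
\item If a pseudo-effective line bundle maps nontrivially to $\Omega^1_Y(\log D)^{\otimes i}\otimes\w_Y(D)^{l}$ for some $i\ge0$ and $l\ge1$, then $K_Y+D$ is pseudo-effective.
\item If $K_Y+D$ is pseudo-effective, then so is the first Chern class of every quotient of a positive tensor power of $\Omega^1_Y(\log D)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:det}
Let $f:(X,E)\to(Y,D)$ be a log family, and let $\mathcal G\subset f_*(\w_X(E)^m)$ be a nonzero subsheaf with pseudo-effective determinant. Then $c(K_Y+D)-\det\mathcal G$ is pseudo-effective for all $c\gg0$.
\end{cor}

\begin{proof}
Let $r=\operatorname{rank}\mathcal G$ and $L=\det\mathcal G\otimes\w_Y(D)^{-mr}$. Then $L^m\subset((f_*\w_f^m)^{\otimes mr})^{**}$. By Lemma \ref{lem:product}, Proposition \ref{prop:VZ} applies to a component of $f^{(mr)}$. We obtain a nonzero map
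\[
(\det\mathcal G)^a\otimes P\to\Omega^1_Y(\log D)^{\otimes aj}\otimes\w_Y(D)^{amr}.
\]
So $K_Y+D$ is pseudo-effective by Theorem \ref{thm:CP} (1). The target embeds in a tensor power of $\Omega^1_Y(\log D)$, whose first Chern class is a positive multiple of $K_Y+D$. Apply Theorem \ref{thm:CP} (2) to the cokernel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super} and Corollary \ref{cor:disc}}
If $\kappa(X)\ge0$, then $\O_Y(D)\subset f_*(\w_X(E)^m)$ for $m$ large and divisible. Corollary \ref{cor:det} gives (1). For Corollary \ref{cor:disc}, apply (1) over a log resolution of $(\P^n,\Delta(f))$ and push forward. The degree $e$ of the divisorial part of $\Delta(f)$ then satisfies $(1-\delta)e\ge n+1$.

For (2), we may assume $\kappa:=\kappa(X,K_X+E)\ge0$. Let $R$ be the generic stalk of $\bigoplus_mf_*(\w_X(E)^m)$. It is a graded domain of transcendence degree $\kappa(F)+1$ over $k(Y)$. Choose $V=H^0(X,\w_X(E)^m)$ with $\trdeg_kk[V]=\kappa+1$. Let $I$ be the kernel of $\Sym(V)\otimes k(Y)\to R$, and choose $l$ so that $I$ is generated in degrees at most $l$. Let $\mathcal G$ be the image of
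\[
\Sym^lV\otimes\O_Y\to f_*(\w_X(E)^{ml}).
\]

The Pl\"ucker coordinates of $I_l$ are sections of $\det\mathcal G$. Their ratios generate a field $k_0\subset k(Y)$ over which $I_l$, and hence every $I_j$ with $j\ge l$, is defined. So the subalgebras $k_0[V]$ and $k(Y)[V]$ of $R$ have the same Hilbert polynomial over their respective fields. It follows that
\[
\kappa+1\le\trdeg_{k_0}k_0[V]+\trdeg_kk_0\le\kappa(F)+1+\kappa(Y,\det\mathcal G).
\]
Finally $\kappa(Y,\det\mathcal G)\le\kappa_\sigma(Y,K_Y+D)$, by Corollary \ref{cor:det} and the monotonicity of $\kappa_\sigma$ \cite[V.2.7]{Na}. \qed

\section{A canonical bundle formula}\label{sec:cbf}

A \emph{variation} means a polarized complex variation of Hodge structure on a smooth quasi-projective complex variety, with quasi-unipotent monodromy at infinity. No lattice is assumed. We use semisimplicity, the theorem of the fixed part, and the nilpotent orbit theorem in this setting \cite{De,Den}.

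\begin{defn}
Let $Z$ be smooth and projective, and consider a variation on the complement of an snc divisor whose highest nonzero Hodge bundle has rank one. The parabolic extension of that bundle is a $\Q$-line bundle on $Z$, which we call a \emph{Hodge line}. It is characterized by becoming the canonical extension on covers where the local monodromy is unipotent.
\end{defn}

Hodge lines are nef and commute with pullback of variations. The following is an analogue of the formula of Fujino--Mori \cite{FM}.

\begin{thm}\label{thm:cbf}
Let $f:X\to Y$ be a fiber space from a $p$-adic manifold to a smooth projective variety, with $\kappa(F)\ge0$. Then $f$ factors as $X\dashrightarrow Z\to Y$, where $X\dashrightarrow Z$ is dominant and $Z\to Y$ is a fiber space of smooth projective varieties of relative dimension $\kappa(F)$. There are $\Q$-divisors $B$ and $M$ on $Z$ such that:
\begin{enumerate}[(a)]
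\item $B$ has snc support and coefficients in $[0,1)$;
\item $K_Z+B+M$ is big over $Y$;
\item $\kappa(X,K_X+N)=\kappa(Z,K_Z+B+M+N)$ for every $N\in\Pic^0(\Alb Z)$;
\item $M$ is numerically equivalent to a Hodge line.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the relative Iitaka fibration.}
Choose $m$ so that the image of $X\dashrightarrow\P(f_*\w_X^m)$ has maximal dimension, namely $\dim Y+\kappa(F)$. Resolution and Stein factorization give a modification $X'\to X$ and a fiber space $g:X'\to Z$. The pullback $H$ of $\O(1)$ is big over $Y$, and $g^*H\subset\w_{X'}^m$.

Every $g_*\w_{X'}^i$ has rank at most one. Otherwise, twisting by a large power of $H$ would give a relative pluricanonical map with larger image. Thus a very general fiber $G$ of $g$ has $\kappa(G)=0$.

We may assume that each prime divisor of $X$ dominates $Z$ or a divisor of $Z$. Indeed, only finitely many fail to do so. If we blow up the image of one of them, the vanishing order of $g^*\w_Z\to\Omega_{X'}^{\dim Z}$ along it strictly drops. So the process stops. The property persists on higher models of $Z$.

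Let $b>0$ be minimal with $g_*\w_{X'/Z}^b\ne0$, and let $s$ be a rational generator of this sheaf. Resolve the cyclic cover defined by $\sigma=s^{1/b}$. Its very general fiber $G_1$ over $Z$ is connected, by minimality of $b$. The divisor of $\sigma|_{G_1}$ is effective and is supported over the divisor of $s|_G$. Hence $\kappa(G_1)=0$, and $\sigma$ spans $H^0(G_1,\w_{G_1})$. After further modification, $g$ and the resolved cover are smooth over the complement of an snc divisor $\Delta\subset Z$, and $g$ is a log family.

\emph{Step 2: the divisors.}
Let $\Gamma\subset Z$ be a prime divisor. Let $\Gamma_i$ be the components of $g^*\Gamma$ that dominate $\Gamma$, with multiplicities $e_i$. Let $ba_i$ be the order along $\Gamma_i$ of $s$ as a section of $\w_{X'/Z}^b$. Define
\[
L=\sum_\Gamma\min_i\frac{a_i}{e_i}\,\Gamma,\qquad
M=\sum_\Gamma\min_i\frac{a_i+1-e_i}{e_i}\,\Gamma,\qquad B=L-M.
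\]
Then $B$ is supported on $\Delta$ and satisfies (a). For divisible $i$,
\[
(g_*\w_{X'}^i)^{**}=\O_Z(i(K_Z+L)).
\]
Together with $g^*H\subset\w_{X'}^m$, this gives (b). A section of the right side, twisted by $iN$, defines a form on $X'$ whose poles map into codimension two in $Z$. These poles are exceptional over $X$ by Step 1. This proves (c).

\emph{Step 3: $M$ as the top piece of a Higgs bundle.}
Let $d=\dim G$, and let $\LL$ be the local system with fibers $H^d(G_1,\Q_p)$. After adding general ample divisors to $\Delta$, choose a Kawamata covering $\pi:(Z',\Delta')\to(Z,\Delta)$ such that $\pi^*M$ is integral and $\pi^{-1}\LL$ has unipotent local monodromy. It is Galois, with group $\Lambda$ say, and \'etale over $Z\setminus\Delta$. Base change and resolution turn the cyclic cover into a log family $h:W\to Z'$ with a map $\psi:W\to X'$.

Work over a large open subset of $Z$, and regard $s$ and $\sigma$ as sections of the logarithmic bundles $\w_g^b$ and $\w_h$. The order of $s$ along $\Gamma_i$ is now $b(a_i+1-e_i)$. Since logarithmic forms pull back to logarithmic forms,
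\[
\operatorname{div}(\sigma)\ge\tfrac1b\psi^*\operatorname{div}(s)\ge h^*\pi^*M.
\]
Over each prime divisor of $Z'$, both inequalities are equalities along some component. To see this, take a component dominating a $\Gamma_i$ that attains the minimum in $M$; the map $\psi$ is log \'etale at its general point. Therefore $h_*\w_h=\O_{Z'}(\pi^*M)\cdot\sigma$ on a large open set.

Put $\HH=\HH(\pi^{-1}\LL)$. The grading from Theorem \ref{thm:DLLZ} (5) extends from a large open set to $Z'$, because $\HH$ is locally free. Thus $\HH$ is a graded $\Lambda$-equivariant Higgs bundle whose top piece is $\O_{Z'}(\pi^*M)$. Its rational Chern classes vanish by Theorem \ref{thm:DLLZ} (6). It is slope semistable by Proposition \ref{prop:neg}.

\emph{Step 4: the complex variation.}
Fix a $\Lambda$-invariant ample class. A semistable logarithmic Higgs bundle with vanishing Chern classes is an iterated extension of stable ones that are locally free with vanishing Chern classes \cite{La}. So the socle filtration of $\HH$ is a filtration by subbundles with polystable quotients. Being canonical, it respects $\Lambda$ and the grading. Exactly one quotient $\mathcal Q$ contains the top piece of $\HH$.

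By Mochizuki's theorem \cite{Mo}, $\mathcal Q$ has a tame pluriharmonic metric adapted to the trivial parabolic structure. Such metrics correspond to positive Hermitian forms on the multiplicity spaces of the stable factors. Averaging therefore gives one that is invariant under $\Lambda$ and under the circle action defining the grading. It makes $\mathcal Q$ the graded canonical extension of a $\Lambda$-equivariant variation with unipotent local monodromy; see also \cite{Br}. This variation descends to $Z\setminus\Delta$, and its Hodge line pulls back to $\pi^*M$. This proves (d).
\end{proof}

\section{Hodge lines without a lattice}\label{sec:lines}

For integral variations, the next theorem is due to \cite{OA1}, with a second proof in \cite[Theorem 1.2]{FX}.

\begin{thm}\label{thm:adjoint}
Let $M$ be a Hodge line on $Z$. There are a modification $\mu:\widetilde Z\to Z$, a fiber space $u:\widetilde Z\to S$ of smooth projective varieties, and a nef $\Q$-divisor $P$ on $S$ such that $\mu^*M\equiv u^*P$ and $K_S+cP$ is big for $c\gg0$.
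\end{thm}

\subsection{The boundary estimate}
Consider a variation whose top Hodge bundle has rank one. For $x$ in the universal cover of the base, let $\ell_x$ be the top piece, transported to a reference fiber. Call the variation \emph{faithful} if the identity is the only monodromy transformation preserving every $\ell_x$. By analytic continuation, it is the same to let $x$ range over a nonempty open set.

\begin{lem}[{\cite[Lemmas 4.1, 4.2 and (4.1)]{FX}}, following \cite{OA1}]\label{lem:boundary}
Let $(S,D)$ be a projective log smooth pair of dimension $n$, and let $A$ be ample. Let $P$ be the Hodge line of a faithful variation on $S\setminus D$ that has nontrivial monodromy around every component of $D$. Suppose that $x\mapsto\ell_x$ has generic rank $r\geq1$. Then $P^r\cdot A^{n-r}>0$. If $r<n$, then $D\cdot P^r\cdot A^{n-r-1}=0$.
\end{lem}

The variations in \cite{FX} are integral, but the proofs of these statements use the lattice only to obtain quasi-unipotence, which we assume. Their other inputs are faithfulness, the Poincar\'e bound on the Higgs field, and the logarithmic growth of the Hodge metric. The last two hold for complex variations. The role of faithfulness is to force the level sets of $x\mapsto\ell_x$ to be tangent to $D$.

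\subsection{Proof of Theorem \ref{thm:adjoint}}
\emph{Step 1: a faithful variation.}
By semisimplicity, we may assume that the variation $\mathbb V$ defining $M$ is irreducible. Let $V$ be its fiber and $v=\dim V$. The lines $\ell_x$ span $V$. A linear map preserving all of them acts on them by an eigenvalue independent of $x$, so it is a scalar. Hence
\[
\mathbb W=\mathbb V^{\otimes v}\otimes(\det\mathbb V)^{-1}
\]
is faithful, and its monodromy group is that of $\mathbb V$ modulo scalars. Its Hodge line is numerically equivalent to $vM$.

Let $G$ be the identity component of the Zariski closure of the monodromy of $\mathbb V$. It is reductive. On a finite \'etale cover, the $G$-isotypic components of $V$ define subvariations. One of them contains all the $\ell_x$, so it is all of $V$. Therefore the center of $G$ acts by scalars. It follows that the algebraic monodromy group of $\mathbb W$ has semisimple identity component.

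\emph{Step 2: descent.}
Take Koll\'ar's Shafarevich map for the monodromy of $\mathbb W$ \cite[Theorem 3.6]{Ko}. This is a dominant rational map with connected fibers. It contracts a subvariety through a very general point exactly when the monodromy on the normalization of that subvariety is finite. Represent it by a smooth morphism $U\to S^\circ$ that is a topological fiber bundle.

The monodromy on each fiber is finite. By the theorem of the fixed part, the Hodge filtration is flat along the fibers. An element of $\ker(\pi_1(U)\to\pi_1(S^\circ))$ is represented by a loop in the fiber through any chosen base point. It therefore preserves every $\ell_x$, and acts trivially by faithfulness. Thus $\mathbb W$ descends to a faithful variation on $S^\circ$.

Compactify to $u:\widetilde Z\to S$ with snc boundaries, and let $vP$ be the Hodge line on $S$. Then $\mu^*M\equiv u^*P$. We may assume $n=\dim S>0$.

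\emph{Step 3: bigness.}
Let $D$ be the union of the boundary components with nontrivial monodromy. The variation extends to $S\setminus D$. Its monodromy is \emph{big}: it is infinite on the normalization of every positive dimensional subvariety through a very general point. A smooth quasi-projective variety with a big Zariski dense representation in a semisimple complex group is of log general type \cite{CDY}. Applying this on a finite \'etale cover shows that $K_S+D$ is big. Write
\[
K_S+D\sim_\Q A+(\text{effective}),\qquad A\text{ ample}.
\]

The rank $r$ in Lemma \ref{lem:boundary} is positive, since otherwise faithfulness would make the monodromy trivial. If $r=n$, then $P$ is big and we are done. Suppose $r<n$, and put $L_c=A+cP$. For each component $D_i$ of $D$, choose $A_i$ with $A_i$ and $A_i+D_i$ very ample, and put $A'=\sum A_i$. Subtracting the components of $mD$ from $mL_c$ one at a time gives
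\[
h^0(m(L_c-D))\ge h^0(mL_c)-m\sum_ih^0(D_i,m(L_c+A')).
\]
Hence
\[
\operatorname{vol}(L_c-D)\ge L_c^n-nD\cdot(L_c+A')^{n-1}.
\]
By Lemma \ref{lem:boundary} and the nefness of $P$, the first term is at least a positive multiple of $c^r$, and the second is $O(c^{r-1})$. So $L_c-D$, and with it $K_S+cP$, is big for $c\gg0$. \qed

\section{Proofs of subadditivity and additivity}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sub}}
We use the interpolation argument of \cite{OA1}. It needs two facts about a fiber space $T\to T'$ of smooth projective varieties and a klt snc pair $(T,\Theta)$.
\begin{itemize}
\item If $K_T+\Theta$ is big over $T'$, then $\kappa(K_T+\Theta)\ge\dim T-\dim T'+\kappa(T')$ \cite[\S9]{KP}.
\item The direct image of $\O_T(m(K_{T/T'}+\Theta))$ is weakly positive for divisible $m$ \cite[Theorem 4.13]{Ca}.
\end{itemize}

We may assume $\kappa(F),\kappa(Y)\ge0$. Take $Z,B,M$ from Theorem \ref{thm:cbf}, and $\mu,u,S,P$ from Theorem \ref{thm:adjoint}. By flattening, we may assume that every divisor whose image in $S$ has codimension at least two is $\mu$-exceptional. Choose $N\in\Pic^0(\Alb Z)$ with $u^*P\sim_\Q\mu^*(M+N)$. Choose a klt snc boundary $\widetilde B$ such that $K_{\widetilde Z}+\widetilde B-\mu^*(K_Z+B)$ is effective and $\mu$-exceptional. Fix an ample divisor $H$ on $S$, and put
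\[
D_t=K_{\widetilde Z}+\widetilde B+t\,u^*P.
\]

The divisor $D_1$ is big over $Y$, and hence so is $D_{t_0}$ for some rational $0<t_0<1$. For rational $\epsilon>0$ the divisor $t_0P+\epsilon H$ is ample, so its pullback can be absorbed into a klt snc boundary. The first fact gives
\begin{equation}\label{eq:perturb}
\kappa(D_{t_0}+\epsilon u^*H)\ge\kappa(F)+\kappa(Y)\qquad\text{for all }\epsilon>0.
\end{equation}
In particular $K_{\widetilde Z}+\widetilde B$ is $\Q$-effective on a general fiber of $u$.

Choose rational $c>1$ and $\delta>0$ with $K_S+cP-2\delta H$ big. By weak positivity, there is a $\mu$-exceptional $R\ge0$ such that $D_c-2\delta u^*H+R$ is $\Q$-effective. Put $\lambda=(1-t_0)/(c-t_0)$ and $\epsilon=\lambda\delta/(1-\lambda)$. Then
\begin{equation}\label{eq:interp}
D_1+\lambda R=(1-\lambda)(D_{t_0}+\epsilon u^*H)+\lambda(D_c-2\delta u^*H+R)+\lambda\delta\,u^*H.
\end{equation}
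Push forward to $Z$. By \eqref{eq:perturb} and Theorem \ref{thm:cbf} (c),
\[
\kappa(X,K_X+N)=\kappa(Z,K_Z+B+M+N)\ge\kappa(F)+\kappa(Y).
\]
This is the first assertion. In case (i), $K_Z+B+M+N$ is big, so $N$ can be dropped. In case (ii), $\Alb Z=0$.

Consider case (iii). By \eqref{eq:interp}, $D_1+\lambda R\sim_\Q\lambda\delta u^*H+R'$ with $R'\ge0$. For small rational $\eta>0$, the divisor $P+\eta\lambda\delta H$ is ample and $(\widetilde Z,\widetilde B+\eta R')$ is klt. So there is a klt boundary $\Theta$ with
\[
K_{\widetilde Z}+\Theta\sim_\Q D_1+\eta(D_1+\lambda R)\sim_\Q(1+\eta)\mu^*(K_Z+B+M+N)+R'',
\]
where $R''\ge0$ is $\mu$-exceptional. Since $\kappa(X)\ge0$, the divisor $K_{\widetilde Z}+\Theta-(1+\eta)N$ is also $\Q$-effective.

The pair $(\widetilde Z,\Theta)$ has a good minimal model. Hence $K_{\widetilde Z}+\Theta$ has $\kappa_\sigma=0$ on a very general fiber of a smooth model of its Iitaka fibration. A numerical class with $\kappa_\sigma=0$ contains at most one effective $\Q$-divisor, so $N$ is torsion on that fiber. A multiple of $N$ is therefore pulled back from $\Pic^0$ of the base. Subtracting $(1+\eta)N$ then does not lower the Iitaka dimension, because $K_{\widetilde Z}+\Theta$ dominates the pullback of an ample $\Q$-divisor from that base. Thus $\kappa(X)\ge\kappa(X,K_X+N)$. \qed

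\subsection{Proof of Theorem \ref{thm:main}}
The lower bound is Theorem \ref{thm:sub} (iii). For the upper bound, modify $f$ over $\Delta(f)$ to obtain a log family $(X',E')\to(Y',D')$. Theorem \ref{thm:super} (2) gives
\[
\kappa(X)\le\kappa(X',K_{X'}+E')\le\kappa(F)+\kappa_\sigma(Y',K_{Y'}+D').
\]
In particular $K_{Y'}+D'$ is pseudo-effective. So $(Y',D')$ has a good minimal model, and the last term equals $\bar\kappa(Y\setminus\Delta(f))$. \qed

\section{Zeros of one-forms}\label{sec:forms}

We use Scholze's theorem that the Hodge--de Rham spectral sequence of a $p$-adic manifold degenerates \cite[Corollary 1.8]{Sc}.

\subsection{Forms from abelian varieties}
Villadsen \cite{Vi} proved the Popa--Schnell theorem using Simpson's results on rank one local systems. The next lemma takes the place of those results.

\begin{lem}\label{lem:generic}
Let $W$ be a $p$-adic manifold of dimension $n$ with a morphism to an abelian variety $A$. There is a torsion point $P\in\Pic^0(A)$ such that, for every $\alpha\in H^0(A,\Omega_A^1)$, the map
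\[
H^0(W,\w_W\otimes P)\to\mathbb H^n\big(W,(\Omega_W^\bullet\otimes P,\alpha\wedge)\big)
\]
is injective.
\end{lem}

\begin{proof}
Triples $(P,\lambda,\nabla)$, where $\nabla$ is a $\lambda$-connection on $P\in\Pic^0(A)$, form a vector bundle $V$ over $\Pic^0(A)$. The locus $\lambda=1$ is the universal vector extension $A^\natural$. Let $\varphi(P,\lambda,\nabla)$ be the total dimension of the hypercohomology of $(\Omega^\bullet_W\otimes P,\nabla)$.

The function $\varphi$ is upper semicontinuous in the analytic Zariski topology, and invariant under scaling the fibers of $V$. So the locus where it exceeds its minimum $\varphi_0$ defines a proper closed analytic subset of $\P(V)$. This subset is algebraic by GAGA.

Torsion points are Zariski dense in $A^\natural$. Indeed, their closure is a subgroup surjecting onto $\Pic^0(A)$. The quotient by it is affine, and $A^\natural$ has no nonconstant regular functions. Hence $\varphi(P,1,\nabla)=\varphi_0$ at some torsion point.

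At that point the complex is a summand of the de Rham complex of a finite \'etale cover of $W$. Degeneration gives $\varphi_0=\sum_{i,j}h^j(W,\Omega_W^i\otimes P)$. Since $\varphi(P,0,\alpha)\ge\varphi_0$, the spectral sequence of $(\Omega_W^\bullet\otimes P,\alpha\wedge)$ also degenerates at $E_1$. This gives the injectivity.
\end{proof}

\begin{prop}\label{prop:zeros}
Let $a:X\to A$ be a morphism from a $p$-adic manifold to an abelian variety. Suppose that $H^0(X,\w_X^m\otimes a^*L^{-1})\ne0$ for some $m>0$ and some ample $L$. Then $a^*\alpha$ has a zero for every one-form $\alpha$ on $A$.
\end{prop}

\begin{proof}
We may assume $m\ge2$. As in \cite{PS14}, after base change by multiplication by $m$ on $A$, we may assume $L=H^m$, where $H\otimes P$ is globally generated for all $P\in\Pic^0(A)$. Put $\mathcal B=\w_X\otimes a^*H^{-1}$. An $m$-th root of the given section yields a generically finite map $\psi:W\to X$ from a $p$-adic manifold, with $\psi^*\mathcal B^{-1}\hookrightarrow\O_W$. Take $P$ from Lemma \ref{lem:generic}, and consider the map of complexes
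\[
\psi^*(\Omega_X^\bullet\otimes\mathcal B^{-1}\otimes P,\alpha\wedge)\to(\Omega_W^\bullet\otimes P,\alpha\wedge).
\]
In top degree it embeds $H^0(X,a^*(H\otimes P))\ne0$ into $H^0(W,\w_W\otimes P)$. If $a^*\alpha$ has no zero, the complex on $X$ is exact. These sections then vanish in hypercohomology, contrary to the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}

\begin{lem}\label{lem:basic}
Let $g:X\to Z$ be a fiber space from a $p$-adic manifold to a smooth projective variety. A one-form on $X$ that restricts to zero on a general fiber is pulled back from $Z$.
\end{lem}

\begin{proof}
By degeneration, the form is closed. It defines a horizontal section of the Gauss--Manin connection over $Z\setminus\Delta(g)$. This section vanishes at one point, hence everywhere. By degeneration on the fibers, the form restricts to zero on each smooth fiber. It is thus the pullback of a one-form $\beta$ on $Z\setminus\Delta(g)$, which is algebraic by GAGA for $g_*\Omega_X^1$. A pole of $\beta$ along a divisor would give a pole of $g^*\beta$ along any divisor dominating it. So $\beta$ is regular.
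\end{proof}

We prove (1) by induction on $n$. If $X$ has only constant meromorphic functions, then linearly independent one-forms are independent at a general point, and we are done. Otherwise, after modifying $X$, choose a fiber space $g:X\to Z$ with $Z$ smooth projective of maximal dimension. By maximality, each $g_*\w_X^m$ has rank at most one. So a very general fiber $G$ has $\kappa(G)=0$.

The Albanese map of $Z$ is surjective. If it were not, $Z$ would dominate a positive dimensional variety of general type \cite[Theorem 10.9]{Ue}. After Stein factorization and resolution, Theorem \ref{thm:sub} (i) would give $\kappa(X)>0$. By Lemma \ref{lem:basic} and induction,
\[
h^0(X,\Omega_X^1)\le h^0(Z,\Omega_Z^1)+h^0(G,\Omega_G^1)\le\dim Z+\dim G=n.
\]

For (2), assume $\kappa(X)\ge0$. Let $g:X'\to Z$ be the Iitaka fibration, as in Step 1 of Theorem \ref{thm:cbf} with $Y$ a point. Its very general fiber $G$ has $\kappa(G)=0$ and dimension $n-\kappa(X)$. Suppose $r>\dim G$. By (1), a nontrivial linear combination $\alpha$ of the given forms restricts to zero on $G$. By Lemma \ref{lem:basic}, $\alpha$ is pulled back along $a:X\to\Alb Z$. A power of $\w_{X'}$ contains the pullback of a big line bundle on $Z$, so $a$ satisfies the hypothesis of Proposition \ref{prop:zeros}. Hence $\alpha$ has a zero, a contradiction. \qed

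\section{A boundary example and further remarks}\label{sec:examples}

The following example shows that Theorem \ref{thm:main} needs the hypothesis $\kappa(X)\ge0$, and that Theorem \ref{thm:sub} needs the twist. It combines the suspension of a torus automorphism, familiar from non-K\"ahler geometry, with a non-algebraizable lifting of the kind studied in \cite{CCO}.

\begin{ex}[A threefold over a Tate curve]\label{ex:tate}
Choose a real quadratic field in which $p$ is inert, and let $\varepsilon\in\Z_{p^2}^\times$ be its fundamental unit. Let $E_0$ be a supersingular elliptic curve over $\mathbb F_{p^2}$ with all endomorphisms defined over that field. Then $\varepsilon$ acts on $E_0^2$ through a matrix in $\mathrm{GL}_2(\Z)$. The formal group of $E_0$ is the reduction $\mathcal T_0$ of a Lubin--Tate $\Z_{p^2}$-module $\mathcal T$, so $\varepsilon$ also acts diagonally on $\mathcal T_0^2$.

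By the Skolem--Noether theorem, some isogeny $E_0^2[p^\infty]\to\mathcal T_0^2$ intertwines the two actions. The quotient of $E_0^2$ by its kernel is an abelian surface with an action of $\varepsilon$ and $p$-divisible group $\mathcal T_0^2$. By the Serre--Tate theorem, $\mathcal T^2$ defines a formal lifting of this surface together with $\varepsilon$. Its generic fiber $F$ is a $p$-adic manifold with trivial canonical bundle, and $\varepsilon$ multiplies the volume form by $\varepsilon^2$.

Let $\Z$ act on $\mathbb G_m\times F$ by $(z,x)\mapsto(pz,\varepsilon x)$. We obtain a smooth fiber space
\[
f:X=(\mathbb G_m\times F)/\Z\longrightarrow Y=\mathbb G_m/p^\Z.
\]
A section of $\w_X^m$ is a Laurent series with $\phi(pz)=\varepsilon^{-2m}\phi(z)$. Since $\varepsilon$ is a unit of infinite order, $\phi=0$. Thus $\kappa(X)=-\infty$, while $\kappa(F)=\kappa(Y)=0$. Here $\w_X$ is the pullback of a non-torsion point of $\Pic^0(Y)$.
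\end{ex}

\begin{rmk}
Our arguments require an algebraic base, and we do not know whether $\kappa(X)\ge\kappa(F)+\kappa(Y)$ holds when $\kappa(X)\geq0$ and $Y$ is an arbitrary $p$-adic manifold. We have also not treated the logarithmic form of subadditivity. Finally, Example \ref{ex:tate} uses the toric reduction of $Y$. It is natural to ask whether the twist can be omitted when every abelian variety generated by an image of $X$ has potentially good reduction.
\end{rmk}

\end{document}
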